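# Hölder regularity of fake fractional Brownian motions: construction and limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much of the path regularity of fractional Brownian motion is determined by its $k$-dimensional marginals. For every Hurst index $H$ and every $k$, we construct a self-similar process with stationary increments which has exactly these marginals, but whose paths are multifractal and have points of increase in every interval. More generally, such a process can reproduce any $H$-Hölder function, up to a smoother error, on a set of positive dimension. Its pointwise Hölder exponents fill an interval whose length is of order $1/k$, and this order is optimal. As an additional application, we determine how many marginals, and how many moments, fix the $1/H$-th variation. This disproves a conjecture of Bayraktar, Das and Kim.

## 1. Introduction

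Fractional Brownian motion (fBM) is equally rough at all times: almost surely, its pointwise Hölder exponent equals the Hurst index $H$ everywhere. The evidence for modelling a signal by fBM is of a different kind. In the rough volatility literature, for example, one checks that increments look Gaussian and stationary and that they scale with a single exponent [10]. These are statements about symmetries and low-dimensional marginals. It is natural to ask what they imply about the paths.

Bayraktar, Das and Kim [1] asked whether there are processes that differ from fBM but are statistically hard to tell apart from it. They built such *fake* processes by matching finitely many moments of Schauder coefficients. Their examples do not have Gaussian marginals, and in general they are neither self-similar nor have stationary increments. We consider the exact version of their question. A *fake of order $k$* is a continuous process whose values at any $k$ times have the same joint law as those of fBM (Definition 2.1). No test based on the values at $k$ given times can detect it.

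Our main result is that fakes of every order can have all the scaling and translation symmetries of fBM and yet have very different paths (Theorem 3.2). Given an $H$-Hölder function $g$ and a compact set $E$ of small dimension, we construct a self-similar fake of order $k$, with stationary increments, that follows a rescaled copy of $g$ near a rescaled copy of $E$. The error has Hölder exponent at least $H+c_H/k$, and this happens in every interval.

Suitable choices of $g$ and $E$ give a fake for which every number in $[H,H+c_H/k)$ is the pointwise exponent on a set of positive dimension, and which has points of increase (Corollary 3.3). On the other hand, no fake of order $k$ has an exponent above $H+1/(k-1)$ (Theorem 3.1). Thus the largest exponent that a fake of order $k\ge2$ can have lies in
$$
\Big[H+\frac{c_H}{k},\ H+\frac1{k-1}\Big].
$$
In particular, the monofractality of fBM and the theorem of Dvoretzky, Erdős and Kakutani [7] on the nonincrease of Brownian motion do not follow from marginals of any fixed order, even together with both symmetries.

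We also consider the $1/H$-th variation. Four-dimensional marginals determine it and three-dimensional ones do not (Theorem 6.1). Joint moments up to order $\ell$ determine it if and only if $1/H$ is an even integer and $\ell\ge 2/H$ (Theorem 6.2). It was conjectured in [1, Section 7] that $\lceil 1/H\rceil$ moments suffice. This fails for every $H$.

The closest earlier work is that of Föllmer, Wu and Yor [9]. For $H=1/2$ they constructed fakes of every order, called weak Brownian motions, with laws equivalent or singular to Wiener measure, and they observed that order four determines the quadratic variation. The fake Brownian martingales of [2, 11] match one-dimensional marginals. Das and Schied [6] recently studied the variation of Schauder series with random signs, which share the covariance of the Brownian bridge when $H=1/2$. To our knowledge, no fake of order $k\geq 2$ with pointwise exponents different from $H$ was known, even for $H=1/2$ and without symmetry requirements.

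The proof first prescribes the Schauder coefficients near a randomly placed copy of $E$, and then repairs the marginals by changing the density of the remaining Gaussian mass. Repairing a distribution by duality and hypercontractivity is an idea from the theory of $k$-wise independence; we follow O'Donnell and Zhao [13], and see also [3, 4]. That theory does not apply directly, since one value of a path depends on infinitely many coefficients. The new ingredients are an $L^1$ decomposition on the dyadic tree (Lemma 4.1) and a way to carry out the repair at all scales at once (Propositions 5.1 and 5.2). The symmetries are obtained by magnifying the path at a random place and scale, as in the theory of tangent processes [8].

Section 2 gives the definitions and separates an independent Schauder series from fBM. Section 3 states the results on Hölder regularity. Section 4 proves two inequalities for functions of finitely many values of the path, and Section 5 uses them to construct the fake processes. Section 6 treats the $1/H$-th variation. Section 7 concludes.

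## 2. Fake processes and Schauder representation

Throughout, $H\in(0,1)$ is fixed and $B$ is an fBM on $\mathbb R$, with $B(0)=0$ and $\mathbb E(B(t)-B(s))^2=|t-s|^{2H}$.

### 2.1. Marginals, scaling and pointwise regularity

**Definition 2.1** (Fake of order $k$). A continuous process $X$ on $\mathbb R$, or on $[0,1]$, is a *fake of order $k$* if $(X(t_1),\dots,X(t_k))$ has the law of $(B(t_1),\dots,B(t_k))$ for all times $t_1,\dots,t_k$.

For a path $x$, $a>0$ and $b\in\mathbb R$, put
$$
x^{a,b}(t):=a^{-H}\big(x(b+at)-x(b)\big),\qquad\text{so that}\qquad (x^{a,b})^{a',b'}=x^{aa',\,b+ab'}. \tag{2.1}
$$
A process $X$ on $\mathbb R$ is *$H$-self-similar with stationary increments* ($H$-sssi) if $X^{a,b}$ has the law of $X$ for all $a,b$.

**Definition 2.2** (Pointwise Hölder exponent). For a continuous function $x$, let
$$
h_x(t):=\sup\Big\{\beta\ge0:\ \limsup_{u\to0}\frac{|x(t+u)-x(t)|}{|u|^\beta}<\infty\Big\}.
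$$
We write $[x]_H:=\sup_{s\ne t}|x(t)-x(s)|/|t-s|^H$.

### 2.2. An independent Schauder series inside fBM

Let $\mathcal D$ be the set of closed dyadic subintervals of $[0,1]$. An interval $I$ of length $|I|=2^{-j}$ has *level* $j(I)=j$ and midpoint $m_I$. Let $e_I$ be the tent function with support $I$ and height $|I|^H$. For $I=[u,v]$ put
$$
\theta_I(x):=|I|^{-H}\Big(x(m_I)-\frac{x(u)+x(v)}2\Big).
$$
Every $x\in C([0,1])$ is the sum of an affine function and $\sum_I\theta_I(x)e_I$. For an array $\xi=(\xi_I)_{I\in\mathcal D}$ we write
$$
S=S_\xi:=\sum_{I\in\mathcal D}\xi_Ie_I .
$$
We denote by $\gamma$ the law under which the $\xi_I$ are independent standard normal variables, and by $|\cdot|$ the norm of $\ell^2(\mathcal D)$.

The next lemma follows from a classical norm equivalence for the Schauder system (compare [5]). We include the proof.

**Lemma 2.3.** *There are constants $\lambda,\Lambda>0$, depending only on $H$, and a continuous centered Gaussian process $Z$ on $[0,1]$ with the following properties. If $\xi\sim\gamma$ is independent of $Z$, then $Z+\lambda S_\xi$ is an fBM on $[0,1]$. Moreover, $z_I:=\theta_I(Z)$ satisfies*
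$$
\operatorname{Var}\Big(\sum_I c_Iz_I\Big)\le\Lambda^2|c|^2\quad\text{for every finitely supported }c. \tag{2.2}
$$

*Proof.* Let $\|f\|_{(s)}^2:=\int|\hat f(\omega)|^2|\omega|^{2s}d\omega$ and $s_0:=H+\frac12$. Let $c_j$ be the part of $c$ at level $j$. Put $f_j:=\sum_{j(I)=j}c_Ie_I$ and $\mu_j:=\sum_{j(I)=j}c_I\theta_I$, the latter viewed as a signed measure. There is a trigonometric polynomial $P_j$ with coefficients $c_j$ such that, for $u=2^{-j}\omega$,
$$
|\hat f_j(\omega)|\le C2^{-j(H+1)}\min(1,u^{-2})|P_j(u)|,\qquad 
|\hat\mu_j(\omega)|\le C2^{jH}\min(1,u^2)|P_j(u)|.
$$
Summing over the periods of $P_j$ gives, for $\frac12<s<\frac32$,
$$
\|f_j\|_{(s)}\le C2^{j(s-s_0)}|c_j|,\qquad \|\mu_j\|_{(-s)}\le C2^{j(s_0-s)}|c_j|.
$$
Use these bounds with $s=s_0\pm\varepsilon$, for small $\varepsilon>0$, and the Cauchy–Schwarz inequality. The inner products $\langle f_i,f_j\rangle_{(s_0)}$ and $\langle\mu_i,\mu_j\rangle_{(-s_0)}$ are then at most $C2^{-\varepsilon|i-j|}|c_i||c_j|$ in absolute value. Hence
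$$
\Big\|\sum_jf_j\Big\|_{(s_0)}+\Big\|\sum_j\mu_j\Big\|_{(-s_0)}\le C|c|. \tag{2.3}
$$

For a finitely supported measure $\mu$ of total mass zero, the spectral representation of fBM says that $\operatorname{Var}\int B\,d\mu$ is a constant multiple of $\|\mu\|^2_{(-s_0)}$. So (2.3) gives (2.2) with $B$ in place of $Z$. By Fourier inversion it also gives
$$
\Big|\sum_Ic_I\int e_I\,d\mu\Big|\le C|c|\Big(\operatorname{Var}\int B\,d\mu\Big)^{1/2}.
$$
The condition on the mass can be dropped here, because $B$ and all $e_I$ vanish at $0$. Taking the supremum over $|c|\le1$ shows that $\operatorname{Cov}B-\lambda^2\operatorname{Cov}S$ is nonnegative definite for some $\lambda>0$. Let $Z$ be a centered Gaussian process with this covariance. Its covariance is dominated by that of $B$, so it has a continuous version and satisfies (2.2). ∎

## 3. Hölder regularity of fake processes

We begin with the restrictions that the marginals impose. The proof is the usual first moment argument for nowhere differentiability.

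**Theorem 3.1** (What the marginals determine). *Let $X$ be a fake of order $k\ge2$ on $\mathbb R$. Almost surely,*
$$
H\le h_X(t)\le H+\frac1{k-1}\qquad\text{for all }t,
$$
*and, for all $\beta$ in this range,*
$$
\dim_{\mathrm H}\{t:h_X(t)\ge\beta\}\le1-(k-1)(\beta-H).
$$

*Proof.* By Kolmogorov's criterion, $X$ is locally Hölder continuous of every order below $H$. For the other bounds it suffices to work on $[0,1]$.

Call $I\in\mathcal D$ *flat* if the increments of $X$ over its $k-1$ equal parts are all at most $|I|^\beta$ in absolute value. After division by $|I|^H$, these increments form a fixed nondegenerate Gaussian vector. The expected number of flat intervals of level $j$ is therefore at most $C2^{jd}$, where $d=1-(k-1)(\beta-H)$. By the Borel–Cantelli lemma, their number is at most $j^22^{jd}$ for large $j$.

If $h_X(t)>\beta$, all sufficiently small dyadic intervals containing $t$ are flat. So $\{h_X>\beta\}$ has dimension at most $d$ if $d\geq0$, and is empty if $d<0$. Apply this to all rational $\beta$. ∎

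In particular, $h_X=H$ almost everywhere, so the critical Hölder exponent of $X$ on every compact interval is $H$. Letting $k\to\infty$ recovers the fact that $h_B\equiv H$.

Our main result shows that the room left by Theorem 3.1 can be used in an essentially arbitrary way. It is proved in Section 5.

**Theorem 3.2** (Fakes with prescribed local behavior). *There is a constant $c_H\in(0,1-H)$ with the following property. Let $k\ge1$ and $\delta:=c_H/k$. Let $E\subset\mathbb R$ be a nonempty compact set of upper box dimension less than $\delta$, and let $g:\mathbb R\to\mathbb R$ satisfy $[g]_H<\infty$. Then there is a process $X$ on $\mathbb R$ such that:*

1. *$X$ is a fake of order $k$;*
2. *$X$ is $H$-self-similar with stationary increments;*
3. *almost surely, every nonempty open interval contains a set $\tau+sE$, with $\tau\in\mathbb R$ and $s>0$, such that*
$$
Y(t):=X(t)-s^Hg\Big(\frac{t-\tau}s\Big)\quad\text{satisfies}\quad h_Y\ge H+\delta\ \text{ on }\tau+sE .
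$$

**Corollary 3.3** (Multifractal fakes with points of increase). *For every $k\geq 1$ there is an $H$-sssi fake $X$ of order $k$ such that, almost surely, the following hold for every nonempty open interval $J$.*

1. *For every $\beta\in[H,H+\delta)$, the set $\{t\in J:h_X(t)=\beta\}$ has Hausdorff dimension at least $\delta/4$.*
2. *There is $t\in J$ with $X(t+u)-X(t)=\operatorname{sign}(u)|u|^H(1+o(1))$ as $u\to0$.*

*In particular, the laws of $X$ and $B$ are mutually singular on every interval.*

*Proof.* Let $\kappa:=2^{-2/\delta}$, and let $E_0\subset[0,1]$ be the Cantor set of the points $(1-\kappa)\sum_{i\ge1}\omega_i\kappa^{i-1}$ with $\omega_i\in\{0,1\}$. Its box dimension is $\delta/2$. Define a continuous function on $E_0$ by
$$
\beta(\omega):=H+\delta\sum_{i\ge1}\omega_{2i}2^{-i}.
$$
It takes every value in $[H,H+\delta]$. Since the odd digits are free, every level set has Hausdorff dimension at least $\delta/4$.

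Put $g=0$ on $E_0\cup(-\infty,0]$. On a gap $(v,v+L)$ of $E_0$, let $g$ be the tent of height $L^{\beta(v)}$ supported on the middle third of the gap. For $t\ge1$ put $g(t)=1+\operatorname{sign}(t-2)|t-2|^H$. Then $[g]_H<\infty$.

We claim that $h_g(e)=\beta(e)$ for $e\in E_0$. If $t$ lies in the middle third of a gap $(v,v+L)$, then $L\le3|t-e|$ and $|v-e|\le4|t-e|$. Continuity of $\beta$ gives $h_g(e)\ge\beta(e)$. Conversely, for every $n$ there is a gap of length $(1-2\kappa)\kappa^n$ within distance $\kappa^n$ of $e$, so $h_g(e)\le\beta(e)$.

Apply Theorem 3.2 with $E=E_0\cup\{2\}$. If $\beta(e)<H+\delta$, the error $Y$ is too smooth to change the exponent, so $h_X(\tau+se)=\beta(e)$. The point $\tau+2s$ has the second property. Singularity follows from $h_B\equiv H$. ∎

## 4. Functions of finitely many values of the path

In this section the coefficients have law $\gamma$ unless another law is indicated, and $\|\cdot\|_1$ is the norm of $L^1(\gamma)$. Let $\mathcal L_k$ be the linear span of the functions $\varphi(S(t_1),\dots,S(t_k))$, with $t_i\in[0,1]$ and $\varphi$ bounded and Borel.

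A *subtree* is a set $T\subset\mathcal D$ which contains every dyadic ancestor of each of its members. Its *nodes* are $0$, $1$ and the midpoints of its members. For finite $T$, the nodes cut $[0,1]$ into dyadic intervals, called *cells*. The coefficients $\xi_T=(\xi_I)_{I\in T}$ and the values of $S$ at the nodes determine each other.

On a cell, $S$ is the affine interpolation of its two end values plus an independent series. This gives the following Markov property.

> **(M)** Given $\xi_T$, the restrictions of $S$ to different cells are independent, and the law of each depends only on the values of $S$ at the endpoints of its cell.

### 4.1. Decomposition along a subtree

Fix a subtree $T$ with $n<\infty$ members, and let $N$ be a set of its nodes. Consider bounded Borel functions that depend only on the values of $S$ on $N$ and at the endpoints of $r$ dyadic intervals, all these endpoints being nodes of $T$. Let $\mathcal M(N,r)$ be the linear span of such functions. The $r$ intervals may differ from term to term. By (M),
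$$
\mathbb E[f\mid\xi_{T'}]\in\mathcal M(\emptyset,k)\qquad\text{for }f\in\mathcal L_k\text{ and every subtree }T'\subset T. \tag{4.1}
$$

The terms of an element of $\mathcal M(N,r)$ may be very large and cancel each other. The next lemma gives a representation in which this does not happen. For independent variables, Hoeffding's decomposition plays the same role.

**Lemma 4.1** (Decomposition). *Every $F\in\mathcal M(N,r)$ is a sum of at most $(n+1)^r$ functions, each of which depends on the values of $S$ at no more than $|N|+3r$ nodes and has norm $\|\cdot\|_1$ at most $2^r\|F\|_1$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. List the members $I_1,\dots,I_n$ of $T$ by nondecreasing level, so that each $T_i=\{I_1,\dots,I_i\}$ is a subtree. Let $\mathcal G_i$ be generated by the values of $S$ on $N$ and at the nodes of $T_i$. Then
$$
F=\mathbb E[F\mid\mathcal G_0]+\sum_{i=1}^nF_i,\qquad F_i:=\mathbb E[F\mid\mathcal G_i]-\mathbb E[F\mid\mathcal G_{i-1}].
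$$
The first term depends only on the values on $N$, and $\|F_i\|_1\le2\|F\|_1$. Since $1+n(n+1)^{r-1}\le(n+1)^r$, it suffices to show that
$$
F_i\in\mathcal M(N_i,r-1), \tag{4.2}
$$
where $N_i$ consists of $N$, the endpoints of $I_i$ and its midpoint.

By linearity, let $F$ be a single term, with intervals $J_1,\dots,J_r$. Each $J_a$ is either contained in a cell of $T_i$ or is a union of such cells. Let $J_a^i$ be that cell in the first case, and $J_a$ itself in the second. Conditioning further on the values on $N$ preserves the independence in (M). Hence $\mathbb E[F\mid\mathcal G_i]$ depends only on the values on $N$ and at the endpoints of $J_1^i,\dots,J_r^i$.

Suppose first that no $J_a$ is strictly contained in $I_i$. Then no $J_a^i$ has $m_{I_i}$ as an endpoint. So $\mathbb E[F\mid\mathcal G_i]$ is $\mathcal G_{i-1}$-measurable, and $F_i=0$.

Otherwise $J_a\subsetneq I_i$ for some $a$. Then $J_a^{i-1}=I_i$, and $J_a^i$ is one half of $I_i$. The endpoints of both intervals lie in $N_i$. Both conditional expectations therefore belong to $\mathcal M(N_i,r-1)$, which proves (4.2). ∎

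For a dyadic rational $t$, the value $S_\xi(t)$ is the inner product of $\xi$ with a finitely supported vector. For a finite set $N$ of dyadic rationals, let $\Pi_N$ be the orthogonal projection onto the span of these vectors. It has rank at most $|N|$ and acts on every array. The vector $\Pi_N\xi$ and the values of $S_\xi$ on $N$ determine each other.

**Proposition 4.2** (Change of coefficients). *Let $\nu$ be the law under which the $\xi_I$, $I\in T$, are independent and normal, with means $y_I$ and standard deviations in $[\sigma,\frac12]$. Suppose that $|\Pi_Ny|^2\le R$ for every set $N$ of at most $3k$ nodes. Then*
$$
|\mathbb E_\nu F|\le\big(2(n+1)\sigma^{-3}\big)^ke^R\,\|F\|_1\qquad\text{for all }F\in\mathcal M(\emptyset,k).
$$

*Proof.* Under $\gamma$, the vector $\Pi_N\xi$ is standard normal on the range of $\Pi_N$. Under $\nu$ it has mean $m=\Pi_Ny$ and covariance between $\sigma^2\,\mathrm{Id}$ and $\frac14\mathrm{Id}$. The ratio of the two densities at $x$ is at most
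$$
\sigma^{-3k}\exp\big(\tfrac12|x|^2-2|x-m|^2\big)\le\sigma^{-3k}e^{|m|^2}\le \sigma^{-3k}e^R.
$$
Apply this to each summand given by Lemma 4.1. ∎

### 4.2. Coefficients of the same level

For $f\in\mathcal L_k$, let $f_j$ be its conditional expectation given the coefficients of levels at most $j$. Let $D_If:=f-\mathbb E[f\mid\xi_J,\ J\ne I]$.

**Lemma 4.3.** *For $f\in\mathcal L_k$ and $j\ge0$,*
$$
\sum_{j(I)=j}\|D_If_j\|_1\le2\sqrt k\,3^k\,2^{j/2}\|f_j\|_1 .
$$

*Proof.* Each value $S(t)$ involves at most one coefficient of level $j$. So $f_j$ is a sum of terms, each involving at most $k$ such coefficients.

Take two independent copies of each coefficient of level $j$, and choose between them with an independent symmetric sign $\varepsilon_I$. Given everything except the signs, $f_j$ is a multilinear polynomial $P(\varepsilon)$ of degree at most $k$. Let $\varepsilon^I$ be $\varepsilon$ with the sign $\varepsilon_I$ reversed. Jensen's inequality gives $\|D_If_j\|_1\le\mathbb E|P(\varepsilon)-P(\varepsilon^I)|$.

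Taking norms in $\varepsilon$ only, the Cauchy–Schwarz inequality and Parseval's identity give
$$
\sum_{j(I)=j}\mathbb E_\varepsilon|P(\varepsilon)-P(\varepsilon^I)|\le2^{j/2}\cdot2\sqrt k\,\|P\|_{L^2}.
$$
Bonami's inequality states that $\|P\|_{L^4}\le3^{k/2}\|P\|_{L^2}$ for such polynomials [12, Theorem 9.21]. With Hölder's inequality it yields $\|P\|_{L^2}\le3^k\|P\|_{L^1}$. Now integrate over the remaining variables. ∎

## 5. Construction of fake fractional Brownian motions

This section proves Theorem 3.2. Its statement is unchanged when $E$ and $g$ are translated and rescaled together, so we assume $E\subset[0,\frac14]$. With $\lambda,\Lambda$ from Lemma 2.3, put
$$
L:=5+56\frac{\Lambda^2}{\lambda^2},\qquad 
\eta_H:=\min\Big\{\frac1{4(L+2)},\frac{1-H}2\Big\},\qquad c_H:=\frac{H\eta_H}{10},
$$
$$
K:=2k+3,\qquad\eta:=\frac{\eta_H}K,\qquad\alpha:=H+\frac{H\eta}2 .
$$
Since $K\le5k$, we have $\alpha\ge H+\delta$ and $\delta<\eta$. We first work with marginals of order $K$. Constants $C$ depend only on $H,k,E,g$.

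Let $\tau$ be uniform on $[\frac14,\frac12]$, and let $g_\tau:=g(\cdot-\tau)$. We shall prescribe the coefficients in the subtree
$$
T(\tau):=\{I\in\mathcal D:\operatorname{dist}(I,\tau+E)\le|I|^{1-\eta}\}.
$$
Let $T_j(\tau)$ be its part of levels at most $j$. The set $E$ can be covered by $C2^{\eta j}$ intervals of length $2^{-j}$. Therefore
$$
|T_j(\tau)|\le C2^{2\eta j},\qquad\mathbb P\big(I\in T(\tau)\big)\le C2^{-(1-2\eta)j(I)}. \tag{5.1}
$$

### 5.1. Construction on one interval

An *assignment* is a subtree $O$, possibly empty or infinite, together with values $(\xi_I)_{I\in O}$. We *complete* it by giving all other coefficients independent standard normal values.

**Proposition 5.1.** *There is $q\in(0,1)$, depending only on $H,k,E,g$, with the following property. For every centered Gaussian array $z$ satisfying (2.2), one can define a random assignment, jointly with $z$, such that:*

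1. *given $z$, the completed series $S_\xi$ is continuous and has the same $K$-dimensional marginals as under $\gamma$;*
2. *$\sum_{l\ge1}\max_{j(I)=l}\mathbb P(I\in O)\le\frac14$;*
3. *there are an event $\mathcal E$ of probability $q$, independent of $z$, and an event $\mathcal E'\subset\mathcal E$ of probability at least $q/2$, on which $O=T(\tau)$ and*
$$
z_I+\lambda\xi_I=\theta_I(g_\tau)+\tfrac\lambda2|I|^\eta\zeta_I\qquad(I\in O),
$$
*where $\zeta$ has law $\gamma$.*

*Proof.* Take $z$, $\tau$ and $\zeta$ independent, and put $y:=(\theta(g_\tau)-z)/\lambda$.

**Step 1: size of the prescribed coefficients.** We first show that $|\Pi_N\theta(g_\tau)|\le C$ when $|N|\le3K$. The projection is unchanged if $g_\tau$ is replaced by its piecewise linear interpolation on $N\cup\{0,1\}$. Up to a constant, this interpolation is a sum of at most $3K+1$ ramps. Each ramp is linear on an interval of some length $\Delta$, is constant on either side of it, and changes by at most $[g]_H\Delta^H$. A ramp has at most two nonzero coefficients per level, and they are bounded by
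$$
[g]_H\min\big\{(\Delta/|I|)^H,\ (|I|/\Delta)^{1-H}\big\}.
$$
These bounds are square summable over the levels, uniformly in $\Delta$, which proves the claim.

Call $(z,\tau)$ *admissible* if
$$
\exp\big(|\Pi_Nz|^2/4\Lambda^2\big)\le A\,2^{7\eta_Hj}
$$
for every $j\geq0$ and every set $N$ of at most $3K$ nodes of $T_j(\tau)$. By (2.2), the left side has expectation at most $2^{3K/2}$ given $\tau$. By (5.1), there are at most $C2^{6\eta_Hj}$ such sets $N$. Markov's inequality and a union bound allow us to fix $A$, independently of the law of $z$, so that $(z,\tau)$ is admissible with probability at least $\frac12$. For an admissible pair and such $N$,
$$
\exp\big(|\Pi_Ny|^2\big)\le C\,2^{56(\Lambda/\lambda)^2\eta_Hj}. \tag{5.2}
$$
Taking for $N$ the endpoints and midpoint of $I\in T(\tau)$ gives $|y_I|\le|\Pi_Ny|\le C(1+j(I))^{1/2}$.

**Step 2: the effect of one level on the marginals.** For fixed $z$ and $0\le j\le\infty$, let $\nu_z^j$ be the law of the array
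$$
\xi_I=\begin{cases}y_I+\frac12|I|^\eta\zeta_I,&\text{if }(z,\tau)\text{ is admissible and }I\in T_j(\tau),\\ \zeta_I,&\text{otherwise.}\end{cases}
$$
Here $T_\infty=T$, and we put $\nu_z^{-1}=\gamma$. We claim that, for all $z$, all finite $j\geq0$ and $f\in\mathcal L_K$,
$$
|\nu_z^j(f)-\nu_z^{j-1}(f)|\le C_0\,2^{-j/4}\|f_j\|_1, \tag{5.3}
$$
with $C_0$ depending only on $H,k,E,g$.

Fix $\tau$ such that $(z,\tau)$ is admissible, and change the coefficients of level $j$ in $T(\tau)$ one at a time. Suppose that $I$ is being changed. Let $T'$ be the subtree of all coefficients changed so far, including $I$ and the earlier levels, and let $\nu$ be their new law. The expectation of $f$ changes by $\mathbb E_\nu F$, where
$$
F=\mathbb E_\gamma[f\mid\xi_{T'}]-\mathbb E_\gamma[f\mid\xi_{T'\setminus\{I\}}]=\mathbb E_\gamma[D_If_j\mid\xi_{T'}].
$$
By (4.1), Proposition 4.2 applies to $F$, with $K$ in place of $k$ and $\sigma=\frac122^{-\eta j}$. Using (5.1) and (5.2), we obtain
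$$
|\mathbb E_\nu F|\le C2^{L\eta_Hj}\|D_If_j\|_1 .
$$
Sum over $I$ and average over $\tau$. By (5.1) and Lemma 4.3, the left side of (5.3) is at most
$$
C\,2^{L\eta_Hj}\,2^{-(1-2\eta)j}\,2^{j/2}\|f_j\|_1 .
$$
Since $L\eta_H+2\eta\le\frac14$, this proves (5.3).

**Step 3: duality.** The difference in (5.3) depends on $f$ only through $f_j$. Consider the span of the functions $\psi(z)f_j(\xi)$, with $\psi$ bounded and Borel and $f\in\mathcal L_K$. It is a subspace of $L^1$ for the product of the law of $z$ and the Gaussian law of the coefficients of levels at most $j$. By (5.3), the map
$$
\psi f_j\longmapsto\mathbb E\big[\psi(z)\big(\nu_z^j(f)-\nu_z^{j-1}(f)\big)\big]
$$
defines a linear functional on this subspace, of norm at most $C_02^{-j/4}$.

By the Hahn–Banach theorem, there is a Borel function $\rho_j(z,\xi)$, involving only the coefficients $\xi_I$ of levels at most $j$, such that $|\rho_j|\le C_02^{-j/4}$ and, for each $f\in\mathcal L_K$,
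$$
\nu_z^j(f)-\nu_z^{j-1}(f)=\int\rho_j(z,\xi)f(\xi)\,\gamma(d\xi)\qquad\text{for almost every }z. \tag{5.4}
$$
Taking $f=1$ shows that $\rho_j(z,\cdot)$ has mean zero.

**Step 4: the assignment.** Put $q_j:=qC_02^{-j/4}$. Independently of $(z,\tau,\zeta)$, choose one of the following options.

- With probability $q$, put $O=T(\tau)$ and $\xi_I=y_I+\frac12|I|^\eta\zeta_I$ on $O$ if $(z,\tau)$ is admissible, and put $O=\emptyset$ if it is not.
- With probability $q_j$, for $j\geq0$, let $O$ consist of all intervals of level at most $j$. Draw $\xi_O$ with density $1-(q/q_j)\rho_j(z,\cdot)\geq0$ with respect to the standard Gaussian law.
- With the remaining probability, put $O=\emptyset$.

An interval of level $l$ belongs to $O$ with probability at most
$$
Cq\,2^{-(1-2\eta)l}+\sum_{j\ge l}q_j\le Cq\,2^{-l/4}.
$$
Fix $q$ so small that $q+\sum_jq_j\le1$ and (2) holds. Property (3) holds with $\mathcal E$ the choice of the first option and $\mathcal E'$ its intersection with admissibility.

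Given $z$, the completed array has law
$$
\gamma+q\Big(\nu_z^\infty-\gamma-\sum_{j\ge0}\rho_j(z,\cdot)\gamma\Big). \tag{5.5}
$$
The bound on $y_I$ from Step 1 shows that the series converges uniformly in every case. It also shows that $\nu_z^j(f)\to\nu_z^\infty(f)$ for $f=\varphi(S(t_1),\dots,S(t_K))$ with $\varphi$ bounded and continuous. Summing (5.4) over $j$, we see that (5.5) and $\gamma$ give the same integral to this $f$, for almost every $z$. Use rational times and a countable determining family of functions $\varphi$, and then continuity of paths. This proves (1). ∎

### 5.2. Construction on all dyadic intervals

For a constant $M$ to be chosen, let $\mathcal A_0$ be the set of $x\in C([0,1])$ for which there is $\tau\in[\frac14,\frac12]$ with
$$
|(x-g_\tau)(t+u)-(x-g_\tau)(t)|\le M|u|^\alpha\qquad\text{for all }t\in\tau+E,\ |u|\le\tfrac14 . \tag{5.6}
$$
This set is closed.

**Proposition 5.2.** *There is $M<\infty$ such that, for every $n\ge1$, some fake $X_n$ of order $K$ on $[0,1]$ satisfies*
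$$
\mathbb P\big(X_n^{a,w}|_{[0,1]}\in\mathcal A_0\big)\ge q/8
$$
*for every dyadic interval $W=[w,w+a]$ of level less than $n$.*

*Proof.* Let $Z$ be as in Lemma 2.3. Identify the dyadic subintervals of each $W\in\mathcal D$ with $\mathcal D$ by the increasing affine map. The coefficients of $Z$ on these subintervals form an array $z^W$ satisfying (2.2).

For each $W$ of level less than $n$, take an assignment given by Proposition 5.1 for $z^W$, with subtree $O_W$. Choose these assignments conditionally independent given $Z$. Go through the levels in increasing order, and *accept* $W$ unless $W\in O_{W'}$ for an accepted strict ancestor $W'$. Since each $O_{W'}$ is a subtree, the sets $O_W$ of accepted intervals are disjoint. Use the accepted assignments, give all other coefficients independent standard normal values, and put $X_n:=Z+\lambda S_\xi$. Only finitely many assignments are used, so $X_n$ is continuous.

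**Marginals.** Compare the constructions for $n$ and $n+1$, conditionally on $Z$ and on the assignments of levels less than $n$. This information determines which intervals $W$ of level $n$ will be accepted, and no coefficient inside them has yet been assigned. In the first construction, the corresponding series $\sum_{I\subset W}\xi_Ie_I$ are independent Gaussian series. In the second they are replaced by independent series with the same $K$-dimensional marginals. The rest of $S_\xi$ is independent of these series and has the same law in both cases.

By induction, starting from $n=0$, the $K$-dimensional marginals of $S_\xi$ given $Z$ are those under $\gamma$. By Lemma 2.3, $X_n$ is a fake of order $K$.

**Probability of success.** Fix $W$ and write $x=X_n^{a,w}$. By Proposition 5.1(2), $W$ is rejected with probability at most $\frac14$. Rejection depends only on the assignments of its strict ancestors, so it is independent of the event $\mathcal E$ for $W$. Hence, with probability at least $q/2-q/4=q/4$, the interval $W$ is accepted and its event $\mathcal E'$ occurs.

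Since $K\ge3$, the variables $x(1)$ and $\theta_I(x)$ are centered normal with variance at most one, and so are the $\zeta_I$. By a union bound there is $M_0$, independent of $n$ and $W$, such that with probability at least $1-q/8$,
$$
|x(1)|\le M_0,\qquad|\theta_I(x)|+|\zeta_I|\le M_0(1+j(I))\quad\text{for all }I .
$$
With probability at least $q/8$, all these events occur. Then $Y:=x-g_\tau$ has an affine part of slope at most $C$ in absolute value, and
$$
|\theta_I(Y)|\le C(1+j(I))\times\begin{cases}|I|^\eta,&I\in T(\tau),\\1,&I\notin T(\tau).\end{cases}
$$

**Regularity.** Let $t\in\tau+E$ and $0<r=|u|\le\frac14$. At level $j$, at most two tents contribute to $Y(t+u)-Y(t)$, and each changes by at most $2^{-jH}\min(1,2^{j+1}r)$. Their supports are within distance $r$ of $t$, so they belong to $T(\tau)$ when $r\le2^{-j(1-\eta)}$. As $H+\eta<1$,
$$
\begin{aligned}
|Y(t+u)-Y(t)|&\le Cr+C\sum_{j\ge0}(1+j)2^{-j(H+\eta)}\min(1,2^jr)+C\sum_{j:\,2^{-j(1-\eta)}<r}(1+j)2^{-jH}\\
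&\le C\log(1/r)\big(r^{H+\eta}+r^{H/(1-\eta)}\big).
\end{aligned}
$$
Both exponents exceed $\alpha$. So (5.6) holds for a suitable $M$. ∎

### 5.3. Self-similarity and stationary increments

*Proof of Theorem 3.2.* Extend $X_n$ to $\mathbb R$ by making it constant on either side of $[0,1]$. For $n\geq3$, let $U$ be uniform on $[0,n-2]$ and let $b$ be uniform on $[0,1]$, independent of each other and of $X_n$. Put $a:=2^{-U}$, so that $\mathbb Ea\to0$ as $n\to\infty$. Let $\mu_n$ be the law of $X_n^{a,b}$ on $C(\mathbb R)$, with the topology of locally uniform convergence.

**Step 1: an invariant limit.** Given $(a,b)$, the increment of $X_n^{a,b}$ over $[s,t]$ is centered normal with variance at most $|t-s|^{2H}$. So $(\mu_n)$ is tight. Let $\mu$ be a subsequential limit.

For fixed $t_1,\dots,t_{K-1}$, the points $b+at_i$ all lie in $[0,1]$ with probability tending to one. On that event, given $(a,b)$, the values $X_n^{a,b}(t_i)$ have the law of the $B(t_i)$. Thus $\mu$ is a fake of order $K-1=2k+2$.

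For fixed $s>0$ and $t\in\mathbb R$, the total variation distance between the laws of $(as,b+at)$ and $(a,b)$ tends to zero. By (2.1), $\mu$ is $H$-sssi.

**Step 2: the prescribed behavior has positive probability.** Let $\mathcal A$ be the set of $x\in C(\mathbb R)$ such that $x^{s,w}|_{[0,1]}\in\mathcal A_0$ for some $s\in[\frac14,\frac12]$ and $w\in[0,1-s]$. It is closed.

If $b+a\le1$, then $[b,b+a]$ contains a dyadic interval of length in $(a/4,a/2]$, whose level is less than $n$. Proposition 5.2 gives $\liminf_n\mu_n(\mathcal A)\ge q/8$. Hence $\mu(\mathcal A)\ge q/8$.

Define
$$
\mathcal A^*:=\{x:\ x^{a,0}\in\mathcal A\text{ for arbitrarily small }a>0\}.
$$
This is a Borel set, and it is invariant under all dilations $x\mapsto x^{a,0}$. By invariance of $\mu$ and Fatou's lemma, $\mu(\mathcal A^*)\ge\mu(\mathcal A)>0$.

**Step 3: conditioning.** Put $v:=\mathbf 1_{\mathcal A^*}$ and $U_bf(x):=f(x^{1,b})$. We show that $U_bv=v$ almost surely, by Mautner's argument. By (2.1), $(x^{a,0})^{1,b}=(x^{1,ab})^{a,0}$. Since $\mu$ and $v$ are invariant under dilations,
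$$
\|U_bv-v\|_{L^1(\mu)}=\|U_{ab}v-v\|_{L^1(\mu)}\qquad\text{for all }a>0 .
$$
The right side tends to zero with $a$. Indeed, the $U_b$ are isometries, and bounded continuous functions are dense in $L^1(\mu)$. So $U_bv=v$, and $\mu^*:=\mu(\,\cdot\mid\mathcal A^*)$ is $H$-sssi.

To check its marginals, let $f(x)=\varphi(x(t_1),\dots,x(t_k))$ be bounded, and put $\bar f_m:=\frac1m\sum_{i<m}U_if$. The first two moments of $\bar f_m$ involve only marginals of order $2k+2$, so they are the same under $\mu$ as for $B$. The increments of fBM are ergodic under the unit shift. Hence $\bar f_m\to\mathbb Ef(B)$ in $L^2(\mu)$, and
$$
\int fv\,d\mu=\int\bar f_mv\,d\mu\longrightarrow\mu(\mathcal A^*)\,\mathbb Ef(B).
$$
Thus a process $X$ with law $\mu^*$ is a fake of order $k$.

Finally, almost surely $X^{1,b}\in\mathcal A^*$ for all rational $b$. Every nonempty open interval therefore contains an interval $[w,w+s]$ with $X^{s,w}|_{[0,1]}\in\mathcal A_0$. Rescaling (5.6) gives property (3), with $w+s\tau$ in place of $\tau$. ∎

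## 6. Marginals, moments and the $1/H$-th variation

Put $p:=1/H$, $C_p:=\mathbb E|N(0,1)|^p$ and
$$
V_n(x):=\sum_{i=0}^{n-1}\Big|x\Big(\frac{i+1}n\Big)-x\Big(\frac in\Big)\Big|^p .
$$
By self-similarity and the ergodic theorem, $V_n(B)\to C_p$ in $L^2$.

Both counterexamples below have the form $Z+\lambda S_\xi$, with $\xi$ independent of $Z$. Different levels of $\xi$ are independent, and the law of level $j$ depends on a symmetric random sign $\varepsilon_j$. We use the following observation.

> **(O)** If a sequence of random variables $R_j$ is bounded in $L^2$ and converges in probability, then $\mathbb E[\varepsilon_jR_j]\to0$.

Indeed, $R_j$ converges in $L^1$ to some $R\in L^2$, and $\mathbb E[\varepsilon_jR]\to0$ by Bessel's inequality. In both examples, the increments over the partition intervals have the Gaussian laws of fBM increments. So the sums $V_n$ are bounded in $L^2$, by Jensen's inequality.

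### 6.1. Matching marginals

For $H=1/2$, the first assertion below goes back to [9]. The partitions in the counterexample are also used in [6].

**Theorem 6.1.** *Every fake $X$ of order $4$ satisfies $V_n(X)\to C_p$ in $L^2$. There is a fake $X$ of order $3$ on $[0,1]$ for which $V_{3\cdot2^{j-1}}(X)$ does not converge in probability as $j\to\infty$.*

*Proof.* The quantity $\mathbb E(V_n(X)-C_p)^2$ involves only four-dimensional marginals. This proves the first assertion.

For the second, start with $\xi\sim\gamma$. For every $j\ge1$ and every pair of sibling intervals $I,I'$ of level $j$, with $I$ on the left, replace $\xi_{I'}$ by $\varepsilon_j\operatorname{sign}(\xi_I)|\xi_{I'}|$. Given $\varepsilon_j$, different pairs are independent and each single coefficient is standard normal. After averaging over $\varepsilon_j$, any one pair consists of independent standard normal variables. Three times involve both members of at most one pair at each level. So $X=Z+\lambda S_\xi$ is a fake of order $3$.

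Let $n=3\cdot2^{j-1}$. The partition divides each $I\cup I'$ into thirds. The increments over the outer thirds involve one coefficient of level $j$, and are independent of $\varepsilon_j$. The increment over the middle third, multiplied by $n^H$, equals
$$
G+b(\xi_{I'}-\xi_I),\qquad b=\tfrac23\big(\tfrac32\big)^H\lambda,
$$
where $G\sim N(0,1-2b^2)$ is independent of $\varepsilon_j$ and of level $j$.

The function $\Psi(x)=\mathbb E|x+G|^p$ is even and strictly convex. Therefore
$$
\mathbb E[\varepsilon_jV_n(X)]=\tfrac16\,\mathbb E\Big[\Psi\big(b(|\xi_I|-|\xi_{I'}|)\big)-\Psi\big(b(|\xi_I|+|\xi_{I'}|)\big)\Big]
$$
is a negative constant, independent of $j$. Apply (O). ∎

### 6.2. Matching moments

Say that a continuous process $Y$ on $[0,1]$ *matches $\ell$ moments* if $\mathbb E\prod_{i\le r}Y(t_i)=\mathbb E\prod_{i\le r}B(t_i)$ for all $r\le\ell$ and all times $t_i$. Its Schauder coefficients then have the same joint moments as those of $B$, up to order $\ell$.

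**Theorem 6.2.** *Let $\ell\geq 1$. If $p$ is an even integer and $\ell\ge2p$, every process $Y$ matching $\ell$ moments satisfies $V_n(Y)\to C_p$ in $L^2$.*

*In every other case, there is a process $Y$ matching $\ell$ moments for which $V_{2^n}(Y)$ does not converge in probability. It can be chosen so that each $\theta_I(Y)$ has the law of $\theta_I(B)$.*

*Proof.* For even $p$, the expression $(V_n-C_p)^2$ is a polynomial of degree $2p$ in the values of the path. This proves the first assertion.

Let $b:=2^H\lambda$. In the normalized increment $2^{(j+1)H}(B(t+2^{-j-1})-B(t))$ over a dyadic interval, the contribution of level $j$ of the series $\lambda S$ is $\pm b\xi_I$. In particular $b\le1$. Put
$$
\Psi(x):=\mathbb E|bx+G|^p,\qquad G\sim N(0,1-b^2).
$$
As $|x|\to\infty$, we have $\Psi(x)\sim|bx|^p$. So $\Psi$ can be a polynomial of degree at most $\ell/2$ only if $p$ is an even integer and $2p\le\ell$. In every other case, the Hahn–Banach theorem gives a Borel function $u$ with $|u|\le1$ such that, for the standard normal law $\gamma_1$,
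$$
\int x^iu\,d\gamma_1=0\quad(0\le i\le\ell/2),\qquad\int\Psi u\,d\gamma_1\ne0 .
$$

Given the signs, let the $\xi_I$ be independent with laws $(1+\varepsilon_{j(I)}u)\gamma_1$, and put $Y=Z+\lambda S_\xi$. Unconditionally, each $\xi_I$ is standard normal. So $Y$ is continuous and each $\theta_I(Y)$ has the required law.

A monomial of degree at most $\ell$ in the coefficients of level $j$ has at most one exponent larger than $\ell/2$. Its conditional expectation is therefore affine in $\varepsilon_j$, and its expectation is the Gaussian one. The levels are independent, and the series for $S_\xi(t)$ converges in every $L^r$. Hence $Y$ matches $\ell$ moments.

An increment over a dyadic interval of level $j+1$ involves one coefficient from each level up to $j$, and no others. After normalization it equals $\pm b\xi_I+G$, with $G$ as above and independent of $(\varepsilon_j,\xi_I)$. Since $\Psi$ is even,
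$$
\mathbb E[\varepsilon_jV_{2^{j+1}}(Y)]=\int\Psi u\,d\gamma_1\ne0\qquad\text{for every }j .
$$
Apply (O). ∎

**Remark 6.3** (The conjecture of [1]). The conjecture asserts that a fake in the sense of [1] has $1/H$-th variation $C_pt$ along balanced, complete refining partitions once $\lceil p\rceil$ moments are matched. The processes considered there are pinned at time $1$ and have sub-Gaussian Schauder coefficients. Our example has Gaussian coefficients. Subtracting $tY(1)$ changes $V_n^{1/p}$ by at most $|Y(1)|n^{H-1}$, so pinning does not affect convergence. Since $\lceil p\rceil<2p$, the conjecture fails along the dyadic partitions for every $H$.

When $p$ is not an even integer, it fails even in the mean. Choose $u$ orthogonal to all polynomials of degree at most $\ell$. Then every fixed sequence of signs gives a process matching $\ell$ moments. The conditional means $\mathbb E[V_{2^{j+1}}(Y)\mid\varepsilon]$ are uniformly bounded, by Minkowski's inequality. By (O), they fail to converge for a set of sign sequences of positive probability.

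## 7. Conclusion

Finitely many marginals identify the global roughness of fBM. Two-dimensional marginals fix the critical Hölder exponent, and four-dimensional marginals fix the $1/H$-th variation (Theorems 3.1 and 6.1). They do not identify its local roughness. For every $k$, exact $k$-dimensional marginals, self-similarity and stationary increments are compatible with multifractal paths (Theorem 3.2 and Corollary 3.3). Evidence of this kind for a rough volatility model therefore confines the pointwise exponents to an interval whose length is of order $1/k$, but cannot show that they are constant.

Two questions remain open. We have found the order in $k$ of the largest pointwise exponent, but not its exact value. Also, the construction uses the Hahn–Banach theorem and a weak limit, so it does not provide a method of simulation.
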